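# Log-periodic moments and exact laws of the iterated logarithm for loop-erased random walk on the Sierpiński gasket

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** For loop-erased random walk on the infinite pre-Sierpiński gasket, we show that every positive moment of the displacement is asymptotic to a power of the number of steps times a log-periodic function, and that this function is never constant. We also identify the constant in the law of the iterated logarithm, and prove a law for the lower limit with a new exponent and an exact constant.

*MSC2020 Subject Classifications:* 60F15, 60G17, 60J80, 28A80, 37F80

## 1. Introduction

Removing the loops of a simple random walk in the order of their formation leaves a self-avoiding path, the loop-erased random walk (LERW). Hattori [H] constructed a LERW $X$ on the infinite pre-Sierpiński gasket, started at the origin. Put
$$\lambda=(20+\sqrt{205})/15,\qquad \nu=\log2/\log\lambda=0.8375\ldots$$
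She proved that $n^{-s\nu}E[|X(n)|^s]$ stays between two positive constants. She also bounded the upper limit of $|X(n)|/(n^\nu(\log\log n)^{1-\nu})$ between two positive constants.

We replace these bounds by the following Theorems 1–3.

**Theorem 1.** *For every $s>0$ there is a positive real-analytic function $\Psi_s$ of period $1$ such that, for every $\varepsilon>0$,*
$$E[|X(n)|^s]=n^{s\nu}\big(\Psi_s(\log_\lambda n)+O(n^{-\nu/2+\varepsilon})\big).$$
*For every $s>0$ the function $\Psi_s$ is non-constant. In particular, there is no $s>0$ for which $n^{-s\nu}E[|X(n)|^s]$ converges.*

Let $u$ be the Laplace transform of the scaled crossing time determined by the polynomial recursion (2.3) below. Put $d_f=\log3/\log2$, $\gamma=\nu d_f$ and $\delta=\nu-1/d_f=0.2065\ldots$. For $z>0$ let
$$\Lambda_+(z)=-\lim_{N\to\infty}2^{-N}\log u(\lambda^Nz),\qquad \Lambda_-(z)=\lim_{N\to\infty}3^{-N}\log u(-\lambda^Nz),$$
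and let $b_+=\min_{z>0}z^{-\nu}\Lambda_+(z)$ and $b_-=\max_{z>0}z^{-\gamma}\Lambda_-(z)$.

**Theorem 2.** *With $\psi_+(n)=n^\nu(\log\log n)^{1-\nu}$,*
$$\limsup_{n\to\infty}\frac{|X(n)|}{\psi_+(n)}=C_+:=\frac1{b_+\nu^\nu(1-\nu)^{1-\nu}}\qquad a.s.$$

**Theorem 3.** *With $\psi_-(n)=n^\nu(\log\log n)^{-\delta}$,*
$$\liminf_{n\to\infty}\frac{|X(n)|}{\psi_-(n)}=C_-:=\Big(\frac{2(\gamma-1)^{\gamma-1}}{5\,b_-\gamma^\gamma}\Big)^{1/d_f}\qquad a.s.$$

To our knowledge, the bounds of [H] are the best earlier results for $X$. The value of $\lambda$ goes back to Dhar and Dhar [DD]. The scaling limit on a finite gasket and its branching structure are due to Hattori and Mizuno [HM] and, independently, to Shinoda, Teufl and Wagner [STW]. Short-time moment bounds and an iterated logarithm law for that limit, again up to constants, are in [STW] and [HOO].

Periodic corrections are known for simple random walk on the gasket [GW], for large deviations of Brownian motion on it [BK], and for tails of branching processes [BB]. Our use of $\Lambda_\pm$ follows the branching-process method. The idea of relating such oscillations to a Julia set is also not ours; see [DIL] and [CG].

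The main difficulty is non-constancy for all $s$. The recursion is two-dimensional, and for general $s$ the moments satisfy no evident finite recursion. We continue the Laplace transform of the moment along a complex homoclinic orbit of the recursion. At the far end of the orbit the transform reproduces itself, multiplied by a number $\chi\ne0$ that does not depend on $s$. A pure power cannot do this. Finding the orbit and proving $\chi\neq0$ takes finitely many explicit numerical inequalities, for which we give the data and the error bounds. Only the non-constancy assertion depends on them.

Section 2 couples $X$ with a self-similar process, and Section 3 estimates crossing times. Section 4 constructs the homoclinic orbit. The theorems are proved in Section 5.

## 2. The loop-erased walk on the pre-Sierpiński gasket

### 2.1 Cells and their refinement

Identify the plane with $\mathbb C$. Let $\omega=e^{i\pi/3}$, and let $\triangle$ be the closed triangle with vertices $0,1,\omega$. A **cell** of level $N\in\mathbb Z$ is the image of $\triangle$ under a similarity of ratio $2^N$. The images of $0,1,\omega$ are its **entrance**, **exit** and **third vertex**. A cell is refined into ordered children in one of two ways, given for $\triangle$ by the following maps $\phi_k(y)$:
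$$\text{short: }\ \frac y2,\ \frac{1+y}2;\qquad\quad\text{long: }\ \frac{\omega\bar y}2,\ \frac{\omega+y}2,\ \frac{1+\omega+\bar\omega\bar y}2.\tag{2.1}$$
The only child that contains the third vertex of its parent is the middle child of a long refinement, and it has the same third vertex.

We recall the law of $X$ from [H, Sections 3 and 5]. A cell of level $N\ge0$ has two crossing laws, Type 1 and Type 2. At level $0$, Type 1 is one step from entrance to exit, and Type 2 is two steps through the third vertex. At higher levels one draws a word from the table below and refines according to its length. The children are then crossed independently, with the types given by the letters.

| word | 11 | 21 | 12 | 22 | 112 | 211 | 111 | 121 | 122 | 221 |
|---|---|---|---|---|---|---|---|---|---|---|
| Type 1, probability × 30 | 15 | 4 | 4 | 1 | 1 | 1 | 4 | 0 | 0 | 0 |
| Type 2, probability × 90 | 10 | 11 | 11 | 4 | 4 | 4 | 16 | 20 | 5 | 5 |

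The walk $X$ crosses $\Delta_N=2^N\triangle$ from $0$ to a uniformly chosen other vertex, with Type 1 with probability $11/14$ and Type 2 otherwise.

Let the **label** $S$ stand for Type 1, and let $T$ stand for the mixture $\frac23(\text{Type }1)+\frac13(\text{Type }2)$. These correspond to the forests and trees of [STW]. Expanding the mixtures shows that the table is equivalent to
$$\begin{aligned}S&\to\tfrac1{10}(SS+2ST+2TS+3TT+SST+TSS),\\ T&\to\tfrac16(ST+TS+2TT+STT+TTS).\end{aligned}\tag{2.2}$$

In these terms $\Delta_N$ has label $T$ with probability $9/14$ and an independent uniform exit. This law is preserved on passing to the first child $\Delta_{N-1}$. By Kolmogorov's theorem we may therefore label all $\Delta_N$, $N\in\mathbb Z$, and all their descendants, using independent refinements (2.2). From now on "cell" means one of these cells. The walk $X$ is obtained by crossing the cells of level $0$ in order.

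### 2.2 A self-similar process

The mean matrix of (2.2) is $\begin{pmatrix}1&6/5\\2/3&5/3\end{pmatrix}$, with eigenvalues $\lambda$ and $\tilde\lambda\in(0,1)$. Write the vector of mean step numbers at level $0$ as $(1,4/3)=h+\tilde h$, where $h$ and $\tilde h$ are right eigenvectors for $\lambda$ and $\tilde\lambda$.

Give a cell of level $j$ and label $a$ the weight $\lambda^jh_a$. The **duration** $\tau(\Delta)$ of a cell is the limit, as $j\to-\infty$, of the total weight of its descendants of level $j$. This is the usual branching martingale, which is bounded in every $L^p$ because the offspring numbers are bounded. Durations add over children. Given the cells of level $j$ and their labels, their durations are independent, with laws $\lambda^j\tau_a$ for two fixed variables $\tau_S,\tau_T$.

**Lemma 4.** *Let $L(\Delta)$ be the number of steps of $X$ in a cell of level $j\ge0$. For either label and all $p\ge2$, $\|L(\Delta)-\tau(\Delta)\|_p\le C_p\lambda^{j/2}$.*

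*Proof.* Let $\Sigma_k$ be the sum of $\tilde h_a$ over the descendants of level $k$. Then
$$L-\tau=(L-\tau-\Sigma_0)+\sum_{k=1}^j\tilde\lambda^{k-1}(\Sigma_{k-1}-\tilde\lambda\Sigma_k)+\tilde\lambda^j\Sigma_j.$$
Each bracket is a sum, over the cells of one level, of conditionally independent centred variables with bounded $p$-th moments. The number of terms is $O(\lambda^j)$ in $L^{p/2}$. Apply the Marcinkiewicz–Zygmund inequality. □

Thus $\tau_S$ and $\tau_T$ are the limits in law of the scaled step numbers. By [H, Proposition 6], which restates a result of [HM], these limits have densities on $(0,\infty)$ and entire Laplace transforms. Write $g_a(z)=E[e^{-z\tau_a}]$ and $g=(g_S,g_T)=(x,u)$. By (2.2),
$$g(\lambda z)=\Phi(g(z)),\qquad\Phi(x,u)=\Big(\frac{x^2+4xu+3u^2+2x^2u}{10},\ \frac{u(x+u+xu)}3\Big).\tag{2.3}$$
Together with $g(0)=(1,1)$ and $g'(0)=-h$, this determines $g$.

Assign to the cells of each level consecutive time intervals, starting at $0$, whose lengths are their durations. Let $Y(t)$ be the common point of the cells whose intervals contain $t$. Then $Y$ is continuous, and shifting all levels by one gives
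$$(Y(\lambda t))_{t\ge0}\overset d=(2Y(t))_{t\ge0}.\tag{2.4}$$

## 3. Asymptotic behavior of the crossing times

**Proposition 5.** *The limits $\Lambda_\pm$ exist, are positive, and are unchanged if $u$ is replaced by $x$. The function $\Lambda_+$ is concave and $\Lambda_-$ is convex. Moreover $\Lambda_+(\lambda z)=2\Lambda_+(z)$, $\Lambda_-(\lambda z)=3\Lambda_-(z)$, and for $z>0$,*
$$g_a(z)\le4e^{-\Lambda_+(z)},\qquad\log g_a(-z)=\Lambda_-(z)+O(\log(2+z)).\tag{3.1}$$

*Proof.* For real $z$ put $\rho=x/u$. By (2.3), $\rho(\lambda z)$ is a convex combination of $\frac3{10}(\rho+3)$ and $\frac35\rho$, the latter with weight $x/(1+\rho+x)$. Since $\rho(0)=1$, it follows that $\rho\le9/7$ and $\rho(\lambda z)\ge\frac35\rho(z)$ on $\mathbb R$. Hence $\log\rho(z)=O(\log(2+|z|))$, which lets us pass between $u$ and $x$. Also
$$u(\lambda z)=u^2\,\frac{1+\rho+x}3=u^3\,\frac{\rho+(1+\rho)/u}3.$$

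For $z>0$ the first fraction lies in $[1/3,3]$. Telescoping shows that $\Lambda_+$ exists and that $|\log u+\Lambda_+|\le\log3$. For $z<0$ the second fraction lies in $[\rho/3,2]$, and telescoping gives $\Lambda_-$ and its estimate.

The scaling relations are immediate, and concavity and convexity pass to the limit. Since $u(z)\to0$ as $z\to\infty$, scaling gives $\Lambda_+>0$. Finally, $(xu)(\lambda z)\ge(xu)(z)^3/15$ and $xu\to\infty$ as $z\to-\infty$, so $\Lambda_->0$. □

In particular $b_\pm$ are positive and are attained, say at $z_\pm$. Put
$$t_+=\nu b_+z_+^{\nu-1},\quad I_+=(1-\nu)b_+z_+^\nu,\quad t_-=\gamma b_-z_-^{\gamma-1},\quad I_-=(\gamma-1)b_-z_-^\gamma.$$
Then
$$t_+^\nu I_+^{1-\nu}=1/C_+,\qquad\tfrac52\,t_-^\gamma I_-^{1-\gamma}=C_-^{-d_f}.\tag{3.2}$$

**Proposition 6.** *For either label, every $\varepsilon>0$ and all large $k$,*
$$P[\lambda^k\tau_a\le(1+\varepsilon)2^kt_+]\ge e^{-(1+\varepsilon)2^kI_+},\qquad P[\lambda^k\tau_a\ge(1-\varepsilon)3^kt_-]\ge e^{-(1+\varepsilon)3^kI_-}.$$

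*Proof.* The smooth function $b_+z^\nu$ touches the concave function $\Lambda_+$ from below at $z_+$. So $\Lambda_+$ is differentiable there, with derivative $t_+$.

Tilt the law of $\xi=\lambda^k\tau_a$ by $e^{-z_+\xi}$. Under the tilted law, $2^{-k}\log E[e^{-y\xi}]$ tends to $\Lambda_+(z_+)-\Lambda_+(z_++y)=-yt_++o(y)$. By Chebyshev's inequality, $2^{-k}\xi\to t_+$ in probability. Undoing the tilt gives the first bound, since $\Lambda_+(z_+)-z_+t_+=I_+$.

For the second bound, $b_-z^\gamma$ touches the convex function $\Lambda_-$ from above at $z_-$. Tilt by $e^{z_-\xi}$ and use $z_-t_--\Lambda_-(z_-)=I_-$. □

The next lemma explains the factor $5/2$ in Theorem 3.

**Lemma 7.** *If the $K$-th cell of level $j$ contains $y$, then $(K-1)3^j\le\frac52|y|^{d_f}$.*

*Proof.* Let $K>1$. After scaling and reflecting, we may assume that the cell lies in the second or third child of $\Delta_1$, and that $\Delta_1$ has exit $2$. Then $|y|\ge1$. In the second child $K3^j\le2$, which suffices.

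The third child has third vertex $1$. Let $k\le-j$ be maximal such that our cell lies in the sub-triangle of this child that has side $2^{-k}$ and vertex $1$. That sub-triangle is reached by taking the middle child $k$ times. Hence
$$K3^j\le2+\sum_{l=1}^k3^{-l}+3^{-k}=\tfrac52+\tfrac123^{-k}.$$
If $k=-j$ we are done. Otherwise $|y|\ge\operatorname{Re}y\ge1+2^{-k-2}$, so $\frac52|y|^{d_f}\ge\frac52+\frac582^{-k}$. □

**Proposition 8.** *For $0<\varepsilon<1$ there is $c_\varepsilon$ such that, for all $r,t>0$,*
$$P\Big[\sup_{t'\le t}|Y(t')|\ge r\Big]\le c_\varepsilon\exp\Big\{-\Big(\frac{(1-\varepsilon)r}{C_+t^\nu}\Big)^{1/(1-\nu)}\Big\},$$
$$P\Big[\inf_{t'\ge t}|Y(t')|\le r\Big]\le c_\varepsilon\exp\Big\{-\Big(\frac{(1-\varepsilon)C_-t^\nu}r\Big)^{1/\delta}\Big\}.$$

*Proof.* Choose $j$ with $\varepsilon r/2<2^j\le\varepsilon r$. On the first event, the first $K=\lceil r2^{-j}\rceil-1$ cells of level $j$ have total duration at most $t$. By conditional independence and (3.1), the probability of this is at most
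$$e^{zt}\big(4e^{-2^j\Lambda_+(z)}\big)^K\le c_\varepsilon\exp\{zt-(1-\varepsilon)rb_+z^\nu\}.$$

On the second event, Lemma 7 shows that the first $\lfloor\frac52r^{d_f}3^{-j}\rfloor+1$ cells have total duration at least $t$. Their number is bounded in terms of $\varepsilon$, and $g_a(-z)\le C_\varepsilon\exp\{(1+\varepsilon)b_-z^\gamma\}$. So the probability is at most
$$c_\varepsilon\exp\{-zt+(1+\varepsilon)(\tfrac52+\varepsilon)r^{d_f}b_-z^\gamma\}.$$
Optimize over $z>0$ and rename $\varepsilon$. □

**Proposition 9.** *For all $\varepsilon,p>0$,*
$$P\Big[\sup_{n\le t\le n+1}|X(n)-Y(t)|>n^{\nu/2+\varepsilon}\Big]=O(n^{-p}).$$

*Proof.* Let $N$ be minimal with $\lambda^N\ge n^{1+3\varepsilon}$. By (3.1), $\tau_a$ has all negative moments. The cell $\Delta_N$ contains polynomially many cells of levels $j\ge0$. By Lemma 4, outside an event of probability $O(n^{-p})$, all of them satisfy
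$$\tau\ge n^{-\varepsilon}\lambda^j,\qquad|L-\tau|\le n^\varepsilon\lambda^{j/2}.$$
The path up to the exit of any such cell splits into at most three cells of each level. So $X$ and $Y$ leave that cell at times differing by $O(n^{1/2+3\varepsilon})$. In particular, both are still in $\Delta_N$ at time $n+1$.

Take $j$ with $\lambda^j$ of order $n^{1/2+5\varepsilon}$. The durations at this level are much larger than the time difference. Hence $X(n)$ and $Y(t)$ lie in equal or consecutive cells of level $j$, and their distance is at most $2^{j+1}=O(n^{\nu/2+5\varepsilon})$. □

## 4. A homoclinic orbit of the recursion

### 4.1 Statement

Vectors carry the maximum norm and matrices the corresponding operator norm. The symbol $\mathbf1$ denotes a vector of ones. Let
$$D=\{z\in\mathbb C:\ g(\lambda^nz)\to0\}.$$
On the unit bidisc $\|\Phi(p)\|\le\|p\|^2$. Hence $D$ is open and, because the $\tau_a$ have densities, it contains $\{\operatorname{Re}z\ge0\}\setminus\{0\}$. It misses $(-\infty,0]$. Let $D_0$ be the component of $D$ containing $(0,\infty)$. Then $\lambda D_0=D_0$.

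Let $Y_a$ be the curve obtained by refining $\triangle$ with label $a$. For $f\in C^2(\triangle)$ put
$$J_a(z)f=E\int_0^{\tau_a}e^{-zt}\,df(Y_a(t)),$$
where the integral is defined by integration by parts. These functionals are entire in $z$ and vanish on constants. Splitting the curve among the children gives
$$J_a(\lambda z)f=E\sum_k\Big(\prod_{j<k}g_{a_j}(z)\Big)J_{a_k}(z)(f\circ\phi_k),\tag{4.1}$$
where the word $a_1a_2\ldots$ is drawn from (2.2).

Let $v=(J_Ty,\ J_T\bar y,\ J_Sy,\ J_S\bar y)$. Then $v(0)=\mathbf1$. By (2.1) and (4.1), $v(\lambda z)=M(g(z))v(z)$, where
$$M(x,u)=\operatorname{diag}\big(\tfrac1{12},\tfrac1{12},\tfrac1{20},\tfrac1{20}\big)\begin{pmatrix}c&n_+(xu)&1+u&n_+(u^2)\\n_-(xu)&c&n_-(u^2)&1+u\\c+2&n_+(x^2)&c&n_+(xu)\\n_-(x^2)&c+2&n_-(xu)&c\end{pmatrix},$$
$c=3+2x+3u$ and $n_\pm(y)=\omega^{\pm1}+\omega^{\mp1}y$. The matrix $M_*=M(1,1)$ is positive and stochastic, with invariant law $\pi=(11,11,5,5)/32$.

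**Proposition 10.** *There are $z_\circ>0$, $\chi\ne0$, and points $z_n\in D_0$ indexed by an infinite set of positive integers, with the following properties.*

1. *$\lambda^{-n}z_n$ has a nonzero limit, and $\sup_n\sum_{j\ge0}\|g(\lambda^{-j}z_n)-\mathbf1\|<\infty$.*
2. *For every $j\in\mathbb Z$, $\ g(\lambda^jz_n)\to g(\lambda^jz_\circ)$ and $v(\lambda^jz_n)\to\chi\,v(\lambda^jz_\circ)$.*

### 4.2 The recursion near its saddle point

Use the coordinates $W=(x+2u)/3$ and $V=(x-u)/3$. In the rest of this section a prime denotes the image under $\Phi$. Then $(W',V')=(F,G)$, where
$$\begin{aligned}90F&=64W^2+26W^3+(18W^2-14W)V-(23+60W)V^2+16V^3,\\90G&=4W^2(1-W)+(16W+18W^2)V+(7+30W)V^2-44V^3.\end{aligned}\tag{4.2}$$
On $\mathcal P=\{|W|\le0.94,\ |V|\le0.14\}$ the triangle inequality gives $|F|\le0.932$ and $|G|\le0.134$. All monomials have degree at least two, so every orbit starting in $\mathcal P$ tends to $0$.

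Put $\kappa=V/W$. Regard $P=90F/W^2$ and $R=90G/W^2$ as polynomials in $(W,\kappa)$, so that $\kappa'=R/P$. Let $P_0=64+26W$.

**Lemma 11.** *There are holomorphic functions $\zeta,k,\iota$ on $\{|\ell|<2\}$, vanishing at $0$, such that $g(\zeta(\ell))$ has $W=e^\ell$ and $\kappa=k(\ell)$, and*
$$|k(\ell)|\le|\ell|/20,\qquad\zeta(\ell)=\lambda\zeta(\iota(\ell)),\qquad|\iota(\ell)|\le|\ell|/2.$$
*The map $\iota$ inverts the action of $\Phi$ on the part $|\ell|<1$ of this graph.*

*Proof.* Suppose that $W=e^\ell$, $|\ell|\le1$ and $|\kappa|\le|\ell|/20$. Put $\sigma=\tanh(\ell/2)$, so that $|\sigma|\le0.55|\ell|$. Then
$$\begin{aligned}(1-\sigma)P&=90-38\sigma+(4+32\sigma)\kappa-(83+37\sigma)\kappa^2+16(1+\sigma)\kappa^3,\\(1-\sigma)R&=-8\sigma+(34+2\sigma)\kappa+(37+23\sigma)\kappa^2-44(1+\sigma)\kappa^3.\end{aligned}$$
Hence $|\kappa'|\le6.29|\ell|/67.7\le|\ell|/10$ and $|P/P_0-1|\le0.02|\ell|$. With $p=13/45$, the power series gives
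$$|e^{-p\ell}P_0/90-1|\le p(1-p)(e-2)|\ell|\le0.15|\ell|.$$
So $\ell'=2\ell+\log(P/90)$ satisfies $|\ell'-(2+p)\ell|\le0.2|\ell|$.

Near $0$ the graph exists, and its slope at $0$ is $(h_S-h_T)/(h_S+2h_T)=-0.023\ldots$. Suppose it has been constructed, with the stated bound, for $|\ell|\le r\le1$. By Rouché's theorem, $\ell\mapsto\ell'$ takes each value of modulus less than $2r$ exactly once. Its inverse $\iota$ extends $\zeta=\lambda\,\zeta\circ\iota$ to that disc, and $|\kappa'|\le|\ell'|/20$. Iterate. □

Write the graph as $V=H(W)$. The Schwarz–Pick lemma gives
$$\Big|\frac{dk}{d\ell}\Big|\le\frac{0.05}{1-|\ell|^2/4};\qquad\Big|\frac{dH}{dW}\Big|\le0.15\ \text{ and }\ \Big|\frac{d\iota}{d\ell}\Big|\le0.83\ \text{ for }|\ell|\le1.25.\tag{4.3}$$
For real $\ell<0$ we have $\zeta(\ell)>0$. The part of the graph with $|W|\le0.94$ is connected and lies in $\mathcal P$. Therefore
$$\zeta(\ell)\in D_0\quad\text{if }|\ell|<2\text{ and }|e^\ell|\le0.94.\tag{4.4}$$

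Put $w=W-1$ and $\mathcal B=\{|w|\le1/6,\ |V|\le1/8\}$. Expanding (4.2) at $(1,0)$ gives, on $\mathcal B$,
$$|90w'-206w|\le25|w|+21|V|,\qquad90|V'|\le6|w|+50|V|.\tag{4.5}$$
If also $|w|\le1/32$, the four constants on the right can be replaced by $4.5,\ 15.6,\ 4.3,\ 41.1$.

**Lemma 12.** *An orbit segment $p_0,\dots,p_n$ in $\mathcal B$ satisfies*
$$|w_j|+|V_j|\le C(1.07^{-j}+1.07^{j-n}).$$
*An infinite forward orbit in $\mathcal B$ satisfies $|w_j|\le|V_j|/10$ and $|V_{j+1}|\le0.47|V_j|$.*

*Proof.* By (4.5), the cone $|w|>|V|/4$ is forward invariant, and in it $|w'|\ge1.07|w|$. Outside the cone $|V'|\le0.58|V|$. This proves the first claim.

An infinite orbit never enters the cone, so the smaller constants apply to it. Let $c\le1/4$ be least such that $|w_j|\le c|V_j|$ for all $j$. Then
$$201.5|w_j|\le15.6|V_j|+90c|V_{j+1}|\le(15.6+42.2c)|V_j|.$$
Hence $c<0.1$, and the bound on $V_{j+1}$ follows. □

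### 4.3 An approximate orbit

Define the points $(W_n,V_n)$ by the exact decimals in Table 1. Substitution in (4.2) shows that the image of each row differs from the next row by less than $10^{-4}$ in each coordinate.

**Table 1.**

| $n$ | $W_n$ | $V_n$ |
|---|---|---|
| −5 | $1.01160+0.04286i$ | $0$ |
| −4 | $1.02384+0.09966i$ | $-0.00036-0.00199i$ |
| −3 | $1.03964+0.23528i$ | $-0.00022-0.00561i$ |
| −2 | $1.00435+0.56425i$ | $0.00399-0.01381i$ |
| −1 | $0.50841+1.24833i$ | $0.03402-0.02068i$ |
| 0 | $-1.58491+0.62956i$ | $0.04686+0.11953i$ |
| 1 | $0.98418-0.04997i$ | $0.23219-0.29215i$ |
| 2 | $0.99096-0.00767i$ | $0.08597-0.15575i$ |
| 3 | $0.99728+0.00043i$ | $0.02754-0.06912i$ |

For $n\le-1$ let $\ell_n=\log W_n$ and $d_n=|V_n-H(W_n)|$. Lemma 11 gives $d_{-5}\le0.0023$. For $n\le-2$ we have $|F_V|\le0.18$ and $|G_V|\le0.47$ when $W=W_n$ and $|V-V_n|\le0.0023$. By (4.3),
$$d_{n+1}\le d_n/2+1.2\cdot10^{-4},\qquad\text{so}\qquad d_{-1}\le4\cdot10^{-4}.\tag{4.6}$$

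For complex $t$ put $z(t)=\lambda\zeta(\ell_{-1}-(1-i)t)$, where $\ell_{-1}\approx0.29854+1.18404i$. Let $(W_n(t),V_n(t))$ be the coordinates of $g(\lambda^nz(t))$.

Put $(A_{-1},B_{-1})=(-(1-i)W_{-1},0)$. Obtain $(A_{n+1},B_{n+1})$ from $(A_n,B_n)$ by applying the Jacobian of (4.2) at row $n$. For $|t|\le r\le0.01$ and $-1\le n\le3$, Taylor's formula gives
$$|W_n(t)-W_n-A_nt|\le\alpha_n(r),\qquad|V_n(t)-V_n-B_nt|\le\beta_n(r),\tag{4.7}$$
with $\alpha_n,\beta_n$ defined as follows. By (4.3) and (4.6) we may start from
$$\alpha_{-1}=1.35(e^{\sqrt2r}-1-\sqrt2r),\qquad\beta_{-1}=0.0004+0.15\cdot1.35(e^{\sqrt2r}-1).$$
Then
$$\alpha_{n+1}=|F_W|\alpha_n+|F_V|\beta_n+\mathcal R_F+10^{-4},\qquad\beta_{n+1}=|G_W|\alpha_n+|G_V|\beta_n+\mathcal R_G+10^{-4}.$$
The derivatives are taken at row $n$. The remainders $\mathcal R_F,\mathcal R_G$ are the sums of the moduli of the Taylor terms of orders two and three at that row, for increments of sizes $|A_n|r+\alpha_n$ and $|B_n|r+\beta_n$.

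Table 2 gives rounded values of $A_n,B_n$ and upper bounds for the other quantities.

**Table 2.**

| $n$ | $A_n$ | $B_n$ | moduli of $F_W,F_V,G_W,G_V$ | $10^4(\alpha_n,\beta_n)$, $r=0$ | $10^4(\alpha_n,\beta_n)$, $r=0.01$ |
|---|---|---|---|---|---|
| −1 | $-1.757-0.740i$ | $0$ | 2.919, 0.415, 0.248, 0.515 | 0, 4 | 2, 33 |
| 0 | $2.829-4.791i$ | $-0.462-0.092i$ | 1.042, 0.905, 0.556, 0.398 | 3, 4 | 27, 20 |
| 1 | $-6.203-0.237i$ | $-0.064+3.268i$ | 2.312, 0.601, 0.222, 0.598 | 8, 5 | 82, 36 |
| 2 | $-15.838-0.951i$ | $-0.310+3.216i$ | 2.293, 0.297, 0.098, 0.476 | 23, 6 | 320, 71 |
| 3 | $-37.171-1.961i$ | $0.054+3.070i$ | | 56, 7 | 1400, 160 |

The functions $\alpha_n,\beta_n$ are convex in $r$, so linear interpolation between the last two columns also gives upper bounds. We obtain three facts.

- **(a)** For $|t|\le0.01$ we have $|V_3(t)|\le1/8$. By Rouché's theorem, $W_3(t)-1$ takes each value of modulus less than $1/6$ exactly once on this disc.
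- **(b)** For real $t\in[0.003,0.01]$ we have $|W_3(t)|\le0.94$, and hence $z(t)\in D$.
- **(c)** $|W_3(0.003)-1|<1/6$.

**Lemma 13.** $z(0.003)\in D_0$.

*Proof.* By (4.4), $z(0.37)\in D_0$. In view of (b), it suffices to prove that $z(t)\in D$ for real $t\in[0.01,0.37]$.

For $0\le t\le0.37$, the point $W=W_{-1}(t)$ traces an arc of length less than $0.59$, whose midpoint is within $0.004$ of $0.25+1.11i$. Along the arc $|\ell|\le1.556$. Hence
$$|W-(0.25+1.11i)|\le0.3,\quad|W|\le1.35,\quad|\kappa|\le0.078,\quad|dk/d\ell|\le0.127.$$
The Möbius map $26W/P_0$ sends this disc to within $0.092$ of $0.21+0.32i$. The triangle inequality gives
$$|P-P_0|\le2.74,\quad|P|\ge65.6,\quad|P_W-26|\le1.78,\quad|P_\kappa|\le42.7,$$
$$|R|\le9.53,\quad|WR_W|\le7.6,\quad|R_\kappa|\le42.2.$$
Differentiating along the graph, we obtain
$$\Big|\frac{d\log P}{d\ell}-(0.21+0.32i)\Big|\le0.232,\qquad|\kappa'|\le0.146,\qquad\Big|\frac{d\kappa'}{d\ell}\Big|\le0.29.$$
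Integrate these bounds, and include the errors at $t=0$ from Table 2. For $t\ge0.01$ this gives $W_0(t)=W_0e^\eta$, with
$$|\eta+(2.53-1.89i)t|\le0.35t,\qquad\Big|\frac{V_0(t)}{W_0(t)}-\frac{V_0}{W_0}\Big|\le0.44t.\tag{4.8}$$
For $t\ge0.28$ it follows that $(W_0(t),V_0(t))\in\mathcal P$.

For $t\le0.28$ we take one more step. We have $x'=W^2Q_x$ and $u'=W^2Q_u$, where
$$10Q_x=8+2\kappa-\kappa^2+(2+6\kappa-8\kappa^3)W,\qquad3Q_u=2-\kappa-\kappa^2+(1-3\kappa^2+2\kappa^3)W.$$
At row $0$, $|x'|\le1.582$ and $|u'|\le0.791$. There $\theta=W\partial_WQ/Q$ equals $-0.377+0.522i$ for $Q_x$ and $-0.267+2.111i$ for $Q_u$, to three decimals. For $|W|\le1.706$ and $|\kappa|\le0.146$, the modulus of $\partial_\kappa Q$ is at most $c$ times that of $Q$ at row $0$, with $c=2.47$ and $c=3.69$ respectively.

Change first $W$ and then $\kappa$ according to (4.8), and use $|e^\eta-1-\eta|\le|\eta|^2/2$. Each of $|x'|,|u'|$ is multiplied by at most
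$$e^{-4.36t}\Big(|1-\theta(2.53-1.89i)t|+|\theta|(0.35t+6.17t^2)+0.44ct\Big).$$
Since $|1+y|\le1+\operatorname{Re}y+|y|^2/2$, the point $(x,u)=g(\lambda z(t))$ satisfies
$$|x|\le1.582e^{-4.36t}(1+1.3t+7t^2),\qquad|u|\le0.791e^{-4.36t}(1-0.9t+36t^2).$$
On $[0.01,0.28]$ the first bound decreases, while the second decreases and then increases. So $(|x|,|u|)\le(1.54,0.754)$ for $t\le0.2$, and $(|x|,|u|)\le(1.02,0.84)$ for $t\ge0.2$.

Now $\Phi^3(1.54,0.754)\le(0.97,0.91)$ and $\Phi(1.02,0.84)\le(0.84,0.77)$. As $\Phi$ has nonnegative coefficients, $z(t)\in D$. □

**Lemma 14.** *Suppose that $|t|\le0.01$ and that $(W_n(t),V_n(t))\in\mathcal B$ for all $n\ge3$. Then $v(\lambda^nz(t))\to\chi\mathbf1$ for some $\chi\ne0$.*

*Proof.* Let $\hat M_n$ be the value of $M$ on this orbit, and let $M_n$ be its value at row $n$ of Table 1. By Lemma 12, $\sum_{n\ge3}\|\hat M_n-M_*\|<\infty$. Since $M_*^k\to\mathbf1\pi$, the limit exists and has the form $\chi\mathbf1$. It remains to show that $\chi\ne0$.

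*Position of the orbit.* Lemma 12 and (4.7) give
$$37.2|t|\le0.0028+(0.0056+13.5|t|)+(0.0752+4.7|t|)/10.$$
Hence $|t|\le0.0007$ and $|V_3(t)|\le0.08$.

For $n\le-1$ let $e_n=|\log W_n(t)-\ell_n|$. Then $e_{-1}\le0.001$, and (4.3) gives $e_n\le0.83(e_{n+1}+0.18d_n+10^{-4})$. So for $-5\le n\le-2$,
$$e_n\le0.0014,\qquad|W_n(t)-W_n|\le0.0017,\qquad|V_n(t)-V_n|\le0.0026.$$

Suppose two points have $|x|,|u|\le m$, and that their $W$ and $V$ coordinates differ by at most $p$ and $q$. Then their matrices $M$ differ in norm by at most $((6+4m)p+(2+5m)q)/12$. Take $m=1.2$ for $n\le-2$. For $n=-1,0,1,2$ take $m=1.36,\ 1.74,\ 1.6,\ 1.24$ and use (4.7) with $r=0.0007$. This gives $\|\hat M_n-M_n\|\le\epsilon_n$, with $\epsilon_n$ as in Table 3.

*The initial vector.* On the graph, for $|\ell|\le0.023$, the entries of $M$ give
$$\Big\|\frac{2}{1+W}M-M_*\Big\|\le0.55|\ell|.$$
We have $|\log W_{-5}(t)|\le0.046$, and $|\ell|$ is at least halved at each backward step. Taking the product over $n\le-6$, we get
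$$v(\lambda^{-5}z(t))=c_0\hat v_{-5},\qquad c_0=\prod_{n\le-6}\frac{1+W_n(t)}2\ne0,\qquad\|\hat v_{-5}-\mathbf1\|\le0.026.$$

*The product.* Put $\hat v_{n+1}=\hat M_n\hat v_n$, $v_{-5}=\mathbf1$ and $v_{n+1}=M_nv_n$. The errors $\mathcal E_n=\|\hat v_n-v_n\|$ satisfy
$$\mathcal E_{n+1}\le(\|M_n\|+\epsilon_n)\mathcal E_n+\epsilon_n\|v_n\|.$$
Table 3 gives rounded values of $v_n$ and upper bounds in the other columns.

**Table 3.**

| $n$ | $v_n$ | norm of $M_n$ | $\epsilon_n$ | $\mathcal E_n$ |
|---|---|---|---|---|
| −5 | $1,\ 1,\ 1,\ 1$ | 1.03 | .0033 | .026 |
| −4 | $1.020+.026i,\ .995+.032i,\ 1.014+.024i,\ .999+.028i$ | 1.05 | .0033 | .031 |
| −3 | $1.059+.090i,\ .982+.102i,\ 1.045+.083i,\ .993+.092i$ | 1.11 | .0033 | .037 |
| −2 | $1.124+.260i,\ .927+.257i,\ 1.097+.238i,\ .958+.238i$ | 1.22 | .0033 | .045 |
| −1 | $1.115+.737i,\ .669+.523i,\ 1.085+.657i,\ .761+.521i$ | 1.33 | .002 | .059 |
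| 0 | $.080+1.511i,\ .010+.336i,\ .233+1.387i,\ .087+.566i$ | 1.11 | .006 | .082 |
| 1 | $-.362-.671i,\ -.056+.635i,\ -.460-.542i,\ -.033+.320i$ | 1.13 | .009 | .101 |
| 2 | $-.342-.446i,\ -.077+.396i,\ -.353-.526i,\ -.104+.326i$ | 1.06 | .017 | .122 |
| 3 | $-.306-.321i,\ -.119+.246i,\ -.316-.401i,\ -.127+.264i$ | | | .143 |

In particular $\pi v_3\approx-0.2152-0.0472i$, so $|\pi v_3|\ge0.219$. Also $\|v_3\|\le0.512$.

*The tail.* If $|V|\le0.08$ and $|w|\le|V|/10$, the entries of $M$ give $\|M-M_*\|\le0.53|V|$. By Lemma 12, $\sum_{n\ge3}\|\hat M_n-M_*\|\le0.08$. Therefore
$$|\chi/c_0|\ge0.219-0.143-(e^{0.08}-1)(0.512+0.143)>0.02.\qquad□$$

*Proof of Proposition 10.* Let $U=\{|w|<1/6\}$. By (a) there is a holomorphic function $Z_3(w)=\lambda^3z(t(w))$ on $U$ such that $g(Z_3(w))$ has $W=1+w$ and $|V|\le1/8$.

Suppose $Z_n$ has these two properties. By (4.5) and Rouché's theorem, the map $w\mapsto w'$ on its graph takes each value in $U$ exactly once. Compose $\lambda Z_n$ with the inverse map to obtain $Z_{n+1}$, which has the same properties.

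The set $U_0=\{w\in U:|1+w|\le0.94\}$ is convex, and $Z_n(U_0)\subset D$. By (b), (c) and Lemma 13, $Z_3(U_0)\subset D_0$. If $W=0.94$ and $|V|\le1/8$, then $|F-0.868|\le0.02$. Hence $\lambda Z_n(-0.06)\in Z_{n+1}(U_0)$. By induction $Z_n(U_0)\subset D_0$ for all $n$.

Put $z_n=Z_n(-0.06)=\lambda^nz(t_n)$, where $|t_n|\le0.01$. The corresponding orbit lies in $\mathcal B$ at times $3,\dots,n$. Pass to a subsequence along which $t_n\to t_*$ and every $g(\lambda^{-j}z_n)$ converges. Lemma 12 gives assertion 1, and $t_*$ satisfies the hypothesis of Lemma 14.

The limits of $g(\lambda^{-j}z_n)$ form a backward orbit in $\mathcal B$. By Lemma 12 it tends to the hyperbolic fixed point $(x,u)=(1,1)$. So it eventually lies on the local unstable manifold, which is the image under $g$ of a neighborhood of $0$. Iterating forward, the whole backward orbit lies on the graph of Lemma 11. It is therefore $g(\lambda^{-j}z_\circ)$, with $z_\circ=\zeta(\log0.94)>0$. This proves the convergence of $g$.

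Fix a large $K$. At time $K$ the vector $v$ tends, as $n\to\infty$, to $v(\lambda^Kz(t_*))$, which is close to $\chi\mathbf1$. By Lemma 12, the matrix product from time $K$ to time $n-K$ is within $O(1.07^{-K})$ of a power of $M_*$. Thus $v(\lambda^{-K}z_n)$ is close to $\chi\mathbf1$, and so is $\chi v(\lambda^{-K}z_\circ)$. The remaining matrices converge as $n\to\infty$, and their products are bounded uniformly in $K$. Letting $K\to\infty$ proves the convergence of $v$. □

## 5. Proof of the theorems

*Proof of Theorem 1.* Put $\Psi_s(\theta)=2^{-s\theta}E[|Y(\lambda^\theta)|^s]$. By Proposition 8 it is finite, positive and continuous. By (2.4) it has period $1$, and $E[|Y(t)|^s]=t^{s\nu}\Psi_s(\log_\lambda t)$.

By Propositions 8 and 9, outside an event whose probability is smaller than every power of $1/n$,
$$|Y(n)|\ge n^{\nu-\varepsilon}\qquad\text{and}\qquad|X(n)-Y(n)|\le n^{\nu/2+\varepsilon}.$$
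In that case $|X(n)|^s=|Y(n)|^s(1+O(n^{-\nu/2+2\varepsilon}))$. The exceptional event is negligible, by $|X(n)|\le n$ and the Cauchy–Schwarz inequality. This proves the asymptotic formula.

*Analytic continuation.* For $z>0$ let
$$\mu(z)=z\int_0^\infty e^{-zt}E[|Y(t)|^s]\,dt=E\int_0^\infty e^{-zt}\,d|Y(t)|^s.$$
Split the integral at the times $\tau(\Delta_j)$ and use scaling. This gives
$$\mu(z)=\sum_{j\in\mathbb Z}2^{js}\Theta(\lambda^jz),\qquad\Theta(z)=E\sum_{k\ge2}\Big(\prod_{l<k}g_{a_l}(z)\Big)J_{a_k}(z)\big(|2\phi_k|^s\big),\tag{5.1}$$
where $a_1a_2\ldots$ is the refinement of $\Delta_1$.

For $k\ge2$ the map $\phi_k$ does not vanish on $\triangle$, so $|2\phi_k|^s$ is smooth. With $\|J\|$ denoting the norm dual to $C^2(\triangle)$, we have
$$|\Theta|\le C\|g\|(1+\|g\|)\|J\|.$$
Once $\|g(z)\|<1$, the values $g(\lambda^jz)$ decay doubly exponentially, while by (4.1) $\|J(\lambda^jz)\|$ grows at most exponentially. So (5.1) converges locally uniformly on $D$, and it continues $\mu$ holomorphically to $D_0$.

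The set $D_0$ contains a sector $|\arg z|\le\pi/2+\varepsilon$ for some $\varepsilon>0$. On it $z^{s\nu}\mu(z)$ is periodic in $\log z$. Put $\xi_k=2\pi k/\log\lambda$. The Fourier coefficients of this function are $c_k\Gamma(1+s\nu+i\xi_k)$, where $c_k$ are those of $\Psi_s$. Shifting the contour shows that they are $O(e^{-(\pi/2+\varepsilon)|\xi_k|})$. By Stirling's formula $c_k$ decays exponentially, so $\Psi_s$ is real-analytic.

*Non-constancy.* Take $z_n,z_\circ,\chi$ from Proposition 10. We claim that
$$J(\lambda^jz_n)\to\chi J(\lambda^jz_\circ)\quad\text{in norm, for every }j\in\mathbb Z.\tag{5.2}$$
On linear functions this is Proposition 10.

Let $K(J)$ be the supremum of $|J_af|$ over both labels and over all $f$ with $\nabla f(0)=0$ and Hessian of norm at most $1$. For such $f$, the function $f\circ\phi_k$ is an affine function with bounded gradient, plus one quarter of a function of the same kind. A cell has at most three children, so (4.1) gives
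$$K(J(\lambda z))\le\max(1,\|g(z)\|)^2\Big(\tfrac34K(J(z))+C\|v(z)\|\Big).\tag{5.3}$$
By assertion 1 of Proposition 10, $v(\lambda^jz_n)$ is bounded uniformly in $n$ and $j\le0$. By (5.3) and the same assertion, so is $J(\lambda^jz_n)$.

Let $k_j=\limsup_nK\big(J(\lambda^jz_n)-\chi J(\lambda^jz_\circ)\big)$. Apply the argument for (5.3) to this difference. Its linear part tends to zero, the coefficients in (4.1) converge, and $\|g(\lambda^jz_\circ)\|\le1$. Hence $k_{j+1}\le\frac34k_j$. Since $k_j$ is bounded as $j\to-\infty$, every $k_j$ is zero. This proves (5.2).

We may now pass to the limit in (5.1). The terms with $j\le0$ are dominated by $C2^{js}$. The terms with $j>0$ decay doubly exponentially, uniformly in large $n$, because $\|g(z_n)\|\to\|g(z_\circ)\|<1$. Therefore
$$\mu(z_n)\to\chi\mu(z_\circ)\ne0.$$
If $\Psi_s$ were constant, then $\mu(z)=Cz^{-s\nu}$ on $(0,\infty)$, and hence on the connected set $D_0$. Since $z_n\in D_0$ and $|z_n|\to\infty$, this would give $\mu(z_n)\to0$, a contradiction. □

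By Proposition 9 and the Borel–Cantelli lemma, it suffices to prove Theorems 2 and 3 for $Y(t)$ as $t\to\infty$.

Apply Proposition 8 at the times $t=(1+\varepsilon)^m$, with $r=(1-\varepsilon)^{-2}C_+\psi_+(t)$ and with $r=(1-\varepsilon)^2C_-\psi_-(t)$. Both bounds are summable in $m$. Letting $\varepsilon\to0$ gives
$$\limsup_{t\to\infty}\frac{|Y(t)|}{\psi_+(t)}\le C_+,\qquad\liminf_{t\to\infty}\frac{|Y(t)|}{\psi_-(t)}\ge C_-\qquad a.s.\tag{5.4}$$

For the reverse inequalities, let $\mathcal F_N$ be generated by all labels, exits and refinements except the refinements of $\Delta_N$ and of its descendants. It includes the label and exit of $\Delta_N$, and it increases as $N$ decreases. We use the fact that events whose probabilities tend to $1$ occur infinitely often almost surely.

*Proof of Theorem 2.* Let $N_k=\lceil\exp((1+2\varepsilon)2^kI_+)\rceil$. For $N=2N_k,\ 2N_k-k,\dots$, down to $N_k$, consider the event
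$$\tau(\Delta_N)-\tau(\Delta_{N-k})\le(1+\varepsilon)t_+2^k\lambda^{N-k}.$$
It is $\mathcal F_{N-k}$-measurable. By Proposition 6, its probability given $\mathcal F_N$ is at least $p_k=\exp(-(1+\varepsilon)2^kI_+)$. Since $p_kN_k/k\to\infty$, one of these events occurs with probability tending to $1$.

Take the largest $N$ for which it occurs. Given $\mathcal F_{N-k}$, the mean of $\tau(\Delta_{N-k})$ is $O(\lambda^{N-k})$. By Markov's inequality, with conditional probability $1-O(2^{-k})$,
$$\tau(\Delta_N)\le\bar t:=(1+2\varepsilon)t_+2^k\lambda^{N-k}.$$
Now $|Y(\tau(\Delta_N))|=2^N$ and $\log\log\bar t\sim\log N_k$. By (3.2), $\psi_+(\bar t)\sim(1+2\varepsilon)2^N/C_+$. So the upper limit is at least $C_+/(1+2\varepsilon)$ almost surely. Together with (5.4), this proves the theorem. □

*Proof of Theorem 3.* Fix an integer $q\ge1$ and put $m=\frac52-\frac323^{-q}$. Require long refinements of the following cells:

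- $\Delta_{N+1},\Delta_N,\dots,\Delta_{N-q+1}$;
- the third child of $\Delta_{N+1}$ and its successive middle descendants, down to level $N-q+1$.

Given $\mathcal F_{N+1}$, this has probability at least $5^{-2q-1}$.

The last middle cell produced has level $N-q$ and contains a point of modulus $2^N$. So $Y$ enters it at a time $t$ with $|Y(t)|\le2^N(1+2^{-q})$. Between leaving $\Delta_{N-q}$ and time $t$, the process crosses one cell of level $N$ and three cells of each level $N-1,\dots,N-q$. The sum of $3^{\text{level}}$ over these cells is $m3^N$.

Require also that each of these cells, of level $N-l$ say, has duration at least $(1-\varepsilon)t_-3^{k-l}\lambda^{N-k}$. Then
$$t\ge\bar t:=(1-\varepsilon)mt_-3^k\lambda^{N-k}.$$
The combined event is $\mathcal F_{N-q}$-measurable. By Proposition 6, for large $k$ its probability given $\mathcal F_{N+1}$ is at least $5^{-2q-1}\exp(-(1+\varepsilon)m3^kI_-)$.

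Let $N_k=\lceil\exp((1+2\varepsilon)m3^kI_-)\rceil$, and try values of $N\in[N_k,2N_k]$ spaced $q+1$ apart. With probability tending to $1$, one of the events occurs. Again $\log\log\bar t\sim\log N_k$, so (3.2) gives
$$\psi_-(\bar t)^{d_f}\sim(1-\varepsilon)^\gamma(1+2\varepsilon)^{1-\gamma}\,\frac{2m}5\,\Big(\frac{2^N}{C_-}\Big)^{d_f}.$$
The function $\psi_-$ is eventually increasing, so $\psi_-(t)\ge\psi_-(\bar t)$. Letting $\varepsilon\to0$ and $q\to\infty$ shows that the lower limit is at most $C_-$ almost surely. Together with (5.4), this proves the theorem. □
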